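# Depinning of subharmonic elastic manifolds: the exact roughness exponent in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the roughness exponent at the depinning threshold of $d$-dimensional manifolds with elastic energy $|\Delta|^\gamma$ per bond, for every $1<\gamma<2$ and every $d\ge1$. Simulations in $d=2$ had indicated $\zeta>1$. We prove that $\zeta=1$ in Gaussian disorder of any strength, so that these models have no upper critical dimension. The exponent is obtained as an upper limit in cubic samples and as a limit in long ones. The mean bond elongation diverges, and the surface does break. The critical force also diverges, as the square root of the $(d+1)$-fold iterated logarithm of the sample size. For $\gamma>2$, we show that a string pinned at a force bounded away from zero cannot be super-rough.

---

An elastic manifold driven through a random medium at zero temperature remains pinned up to a threshold force $f_c$. The last pinned configuration is the critical manifold. Its width grows with the system size $L$ as $L^\zeta$, and the roughness exponent $\zeta$ is the main quantity by which universality classes of depinning are told apart.

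For a height function $h(x)$ on a $d$-dimensional lattice, with energy $|\Delta|^\gamma/\gamma$ for a bond of elongation $\Delta$, the equation of motion is
$$\partial_t h(x)=f-F(x,h(x))+\Lambda h(x).\tag{1}$$
Here $F$ is the pinning force. With $\alpha=\gamma-1$ and the stress $\sigma(p)=|p|^\alpha\operatorname{sgn}p$, the elastic force is $\Lambda=\sum_{j=1}^d\Lambda_j$, where
$$\Lambda_jh(x)=\sigma\big(h(x+e_j)-h(x)\big)+\sigma\big(h(x-e_j)-h(x)\big).$$

Rosso, Hartmann and Krauth [1] computed critical manifolds of these $\Delta^\gamma$-models numerically. They obtained $\zeta$ for $\gamma=2$ and $\gamma=4$ in $d\le3$, and observed that the harmonic model is unstable to both stiffening and weakening. For $\gamma=1.8$ in $d=2$, they reported a diverging bond elongation and indications that $\zeta>1$.

The cases $\gamma\ge2$ have since been studied in detail. The harmonic exponent is known to three loops [2], and there are numerical and heuristic arguments for the value $5/4$ in $d=1$ [3]. Stiffening generates a KPZ term [4] and leads to the quenched KPZ class, at least for $d\le2$ [5]. For $\gamma<2$, we know of no determination of $\zeta$ in any dimension.

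In this work, we prove that $\zeta=1$ for all $1<\gamma<2$ and all $d$, and we find the order of magnitude of $f_c$.

We take $x\in(\mathbb Z/L\mathbb Z)^d$, with $L$ a power of two, and write $|x|$ for the maximum norm. The functions $F(x,\cdot)$ are independent, stationary, centered Gaussian processes. Their covariance is a fixed nonzero smooth function supported in $(-1,1)$, repeated with an integer period $M\ge L$. This is a translation-invariant version of the disorder of Ref. [1], and it includes random forces as well as derivatives of random potentials.

Writing $\ln_k$ and $\exp_k$ for $k$-fold iterates, we assume
$$\ln_{d+1}M=o(\ln_dL).\tag{2}$$
This allows $M$ to be any power of $L$. It implies $\exp_d(C\ln_{d+1}M)=L^{o(1)}$ for every $C$, and in particular $\ln M=L^{o(1)}$. Positive constants $c,C$ depend only on $d$, $\gamma$ and the covariance, and may change from line to line. We always take $L$ large. An event has *overwhelming probability* if it fails with probability $o(M^{-A})$ for every $A$.

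A configuration is a *barrier* at force $f$ if
$$\Lambda h(x)+f\le F(x,h(x))\tag{3}$$
at every site. The critical force $f_c$ is the largest force at which a barrier exists, and a barrier at $f_c$ is a critical manifold $h^c$. Lemma 1 shows that this agrees with the usual definition by pinned configurations. The width is
$$W^2(L)=\overline{\langle(h^c-\langle h^c\rangle)^2\rangle},$$
where brackets denote the spatial average and the bar the disorder average. Our results hold for any choice of $h^c$.

**Theorem.** *Let $1<\gamma<2$ and $d\ge1$.*

*(a) With overwhelming probability,*
$$c\sqrt{\ln_{d+1}M}\le f_c\le C\sqrt{\ln_{d+1}M}.$$

*(b) With overwhelming probability, every critical manifold satisfies*
$$(\ln_dM)^c\le\langle|\Delta|\rangle\le\max|\Delta|\le\exp_d(C\ln_{d+1}M).$$
*Moreover, $W\le L^{1+o(1)}$.*

*(c) For $M=L$,*
$$\limsup_{L\to\infty}\frac{\ln W}{\ln L}=1.$$
*For long samples, with $\ln_{d+1}M\ge C\ln_{d+1}L$, the limit exists and equals $1$.*

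The geometry $M=L$ is the one simulated in Ref. [1] for $\gamma=1.8$. There, the scaling law $W^2\sim L^{2\zeta}$ can therefore hold only with $\zeta=1$.

The closest earlier picture comes from the quenched KPZ equation with negative nonlinearity. Simulations and phenomenological arguments show facets anchored at localized pinning centers [6,7]. On the rigorous side, Dirr, Dondl and Scheutzow [8] proved pinning by threading barriers through strong sites, an idea that we also use. For harmonic elasticity, pinning at every force has been obtained with heavy-tailed obstacles [9]. Here Gaussian tails suffice to make $f_c$ diverge.

The mechanism is easiest to see for a string. A bond has stiffness of order $|\Delta|^{\gamma-2}$. A site on a steep flank can thus choose among many heights, and it finds one where $F>f$. Only the valley between two flanks needs exceptional disorder, with a probability doubly exponentially small in $f^2$. In $d=2$, a valley line can in turn find such exceptional places if it is steep enough along its length. Each dimension adds one exponential, much as in bootstrap percolation [10].

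We now turn to the proof. A *cell* is a set $\{x\}\times[t,t+1]$ with $t$ an integer. By the Borell–TIS inequality [11], the maximum of $|F|$ or $|\partial_hF|$ on a cell exceeds $u$ with probability at most $Ce^{-cu^2}$. Hence $F^*=\max|F|\le\ln M$ with overwhelming probability. For $\alpha<1$ we use the elementary bounds
$$|\sigma(p+e)-\sigma(p)|\le\min\big(2|e|^\alpha,\;C|e|\,|p|^{\alpha-1}\big).\tag{4}$$
Summation by parts gives
$$\sum_x\Lambda h=0,\qquad\sum_{\rm bonds}|\Delta|^\gamma=-\sum_x(h-h(0))\,\Lambda h.\tag{5}$$
In a given sample, eqs. (3) and (5) bound the elongations of a barrier, so $f_c$ is attained by compactness. The first lemma is a static form of the no-passing theorem [12].

**Lemma 1.** *A critical manifold $h$ satisfies (3) with equality everywhere. Suppose that $g\ge h$ at some site, and that $g$ satisfies (3) at force $f_c$ wherever $g<h$. Then $g\ge h$ everywhere.*

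*Proof.* If (3) is strict at $x$, lower $h(x)$ slightly. The inequality stays strict at $x$ and becomes strict at its neighbors. Repeating this makes it strict everywhere, which contradicts the maximality of $f_c$.

Since $\sigma$ is increasing, $\min(g,h)$ is a barrier at $f_c$. If $g<h$ somewhere, then some site with $h\le g$ has a neighbor with $g<h$. At that site the inequality for $\min(g,h)$ is strict, which we have just excluded. ∎

We first construct barriers at a large force $f\ge1$. Fix an integer cutoff $R=L^{o(1)}$, and put $\hat n=\min(n,R)$, $\beta=1/\alpha-1>0$ and $a(n)=\hat n^\beta$. With coordinates in $(-L/2,L/2]$, define
$$H(x)=\sum_{j=1}^d\sum_{n=1}^{|x_j|}\big(\hat n-\tfrac12\big)^{1/\alpha}.$$
Then $\Lambda H\le d$. A bond in direction $j$ has *rank* $n$ if $|x_j|$ takes the values $n-1$ and $n$ at its ends. By (4), there is a constant $C_1$ such that $\Lambda(H+u)\le C_1$ whenever
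$$|u(x)-u(y)|\le d\,a(n)\quad\text{on every bond }xy\text{ of rank }n.\tag{6}$$

Call $x$ *open at level* $t\in\mathbb Z$ if $F(x,H(x)+t)\ge f+C_1$. For distinct pairs $(x,t\bmod M)$ these events are independent, with a common probability $q\in[e^{-Cf^2},1/2]$. If $u$ obeys (6), then $H+u$ satisfies (3) at each site $x$ that is open at level $u(x)$.

A *$k$-box of radius $n$* is a set of sites with $d-k$ fixed coordinates and $k$ free ones. Each free coordinate ranges over an interval that contains $0$ and lies in $[-n,n]$. The whole sample is a $d$-box. The *center* of a box is the site whose free coordinates vanish.

We partition the other sites of a box according to the largest modulus $m$ of a free coordinate, the first free coordinate that attains it, and the sign of that coordinate. The parts are $(k-1)$-boxes of radius $m$, called *faces*. There are at most $2k$ faces for each $m$. A bond joining two different faces, or a face and the center, has rank at least the radius of either part. Indeed, a bond of smaller rank does not change the coordinates that attain the maximum.

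Recursively in $k$, call a box of radius $n$ *good at level $t$* if, for some integer $s\in[0,a(n)]$, its center is open and all its faces are good at level $t+s$. (A $0$-box has no faces.)

A good $k$-box carries a function $u$ of open levels which obeys (6) and has $t\le u\le t+(k+1)a(n)$. To see this, set $u=t+s$ at the center. By induction, $u-t-s\in[0,ka(m)]$ on a face of radius $m$, and the observation on ranks gives (6) between different parts. Goodness depends only on the sites of the box and on levels in this same range.

**Lemma 2.** *There are constants $\theta_k>0$ and numbers $r_k,\ 1/\pi_k\le\exp_{k+1}(Cf^2)$ such that the following holds at every level, provided $R\ge\max(r_{d-1},(\ln M)^C)$.*

*(i) For $k<d$, a $k$-box of radius $n\ge r_k$ fails to be good with probability at most $\exp(-\hat n^{\theta_k})$.*

*(ii) For $1\le k\le d$ and $r_{k-1}\le m\le R$, the probability that a $k$-box has a face of radius greater than $m$ which is not good is at most $\exp(-m^{\theta_{k-1}}/2)$.*

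*(iii) For $1\le k\le d$, with probability at least $\pi_k$ the center of a $k$-box is open and all its faces are good.*

*Proof.* A $0$-box fails with probability at most $\exp(-q\hat n^\beta)$. This gives (i) with $\theta_0=\beta/2$ and $r_0=Cq^{-2/\beta}$, where we take $C$ large.

Assume (i) for $k-1$. The probability in (ii) is at most
$$2k\sum_{i>m}\exp(-i^{\theta_{k-1}})+2kL\exp(-R^{\theta_{k-1}}),$$
which gives the stated bound.

If all sites within distance $r_{k-1}$ of the center are open, the faces of radius at most $r_{k-1}$ are good, with $s=0$ throughout. The other faces are independent of these sites, and they are all good with probability at least $1/2$. This proves (iii) with
$$\pi_k=\tfrac12\,q^{(2r_{k-1}+1)^k}.$$

For (i), put $r_k=\pi_k^{-C}\ge r_{k-1}^2$ and $m=\sqrt{\hat n}$. A trial at a given level succeeds if the center is open and all faces of radius at most $m$ are good. Trials at levels spaced by $\lfloor ka(m)\rfloor+1$ are independent, and each succeeds with probability at least $\pi_k$. The allowed range of $s$ contains at least $\hat n^{\beta/2}/(k+1)$ of them.

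The first successful level is independent of the remaining faces, to which we apply (ii). The box therefore fails with probability at most
$$\exp\Big(-\frac{\pi_k\hat n^{\beta/2}}{k+1}\Big)+\exp\big(-\tfrac12\hat n^{\theta_{k-1}/2}\big)\le\exp(-\hat n^{\theta_k}),$$
where $\theta_k=\theta_{k-1}/4$. Finally, $\ln r_k$ and $\ln(1/\pi_k)$ are at most $Cf^2r_{k-1}^k$, which gives their stated size. ∎

The lower bound in (a) follows. Take $f=f_-=c\sqrt{\ln_{d+1}M}$, with $c$ so small that $r_{d-1}\le\ln M$ and $1/\pi_d=M^{o(1)}$. Take $R=\lceil(\ln M)^C\rceil$, and run the trials on the whole sample with $m=R$. One period holds $M^{1-o(1)}$ independent trials. With overwhelming probability one of them succeeds, and all larger faces are good at the first successful level. Then $H+u$ is a barrier, and $f_c\ge f_-$.

So does the lower bound in (b). Put $N=L^d$ and let $D\ge1$. Counting increments along a spanning tree shows that, modulo $M$, there are at most $M(CD)^N$ functions $\lfloor h\rfloor$ with $\langle|\Delta|\rangle\le D$. By (5), a barrier at $f_-$ has $\langle F\rangle\ge f_-$. For a given $\lfloor h\rfloor$, this requires $N$ independent cell maxima to have mean at least $f_-$, which has probability at most $e^{-cNf_-^2}$. A union bound excludes $D=e^{cf_-^2/2}$, and this is a positive power of $\ln_dM$.

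For the upper bound in (a), we show that every barrier contains a hierarchy of rare valleys. We find them by sliding paraboloids under the manifold, a device from elliptic regularity theory [13].

Let $h$ be a barrier at a force $f\ge2d$, extended periodically to $\mathbb Z^d$. Let $\mathbb Z^k$ be the sublattice spanned by $e_1,\dots,e_k$. For $\ell\ge1$, a site $z$ is a *$(k,\ell)$-valley* if
$$F(z,h(z))\ge f-2d\tag{7}$$
and, when $k\ge1$, every $v\in\mathbb Z^k$ with $|v|\le\ell^6$ satisfies
$$h(z+v)\ge h(z)-1-\ell|v_k|,\tag{8}$$
$$h(z+v)\le h(z)+\ell^6\ \Longrightarrow\ \Lambda_jh(z+v)\ge-2\ \text{ for all }j>k.\tag{9}$$
Condition (9) says that the other directions give little help in holding the slice $z+\mathbb Z^k$. A global minimum of $h$ is a $(d,\ell)$-valley for every $\ell$.

Fix $K>\max(13,\,7/(1-\alpha),\,24d/\alpha)$. Put $\theta=\alpha/4$, $\ell'=\ell^{1/K}$ and $\ell''=\ell^{1/K^2}$. Let $\ell_*$ be a large constant, independent of $f$. The *cell of* a site $z$ is the cell with $t=\lfloor h(z)\rfloor$, and distances between cells are measured in $\mathbb Z^{d+1}$.

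**Lemma 3.** *Let $z$ be a $(k,\ell)$-valley with $k\ge1$ and $\ell>\ell_*$. Suppose that $F\le\ell^{\alpha/2}$ on all cells within distance $\ell^5$ of the cell of $z$. Then these cells include those of $\lceil\ell^\theta\rceil$ sites at mutual distances greater than $2(\ell')^6$, each of which is either a $(k,\ell')$-valley or a $(k-1,\lambda)$-valley for all $1\le\lambda\le\ell''$.*

*Proof.* For each integer $1\le i\le\ell$, let $v$ minimize
$$h(z+v)+\frac{(v_k-i\ell)^2+|v|}{\ell}$$
over $v\in\mathbb Z^k$ with $|v|\le\ell^6$, and put $x=z+v$. Comparison with $v=0$, together with (8), gives
$$(v_k-i\ell)^2+|v|\le\ell^4+\ell+\ell^2|v_k|.$$
Hence $|v_k|\le4\ell^2$, $|v|\le6\ell^4$ and $|h(x)-h(z)|\le5\ell^3$. In particular, the cell of $x$ lies within distance $\ell^5$ of that of $z$. For $w\in\mathbb Z^k$ with $|w|\le\ell^5$, minimality gives
$$h(x+w)-h(x)\ge pw_k-\frac{w_k^2+|w|}{\ell},\qquad p=2i-\frac{2v_k}{\ell},\tag{10}$$
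where $|p|\le10\ell$. By (10) and (4), $\Lambda_jh(x)\ge-2$ for $j\le k$. By (9), the same holds for $j>k$. Thus $x$ satisfies (7).

Suppose that two indices $i_1<i_2$ give the same site $x$. Applying (10) with $i_2$ in the forward direction and with $i_1$ in the backward direction, we get
$$\ell^{\alpha/2}\ge F(x,h(x))\ge\Lambda_kh(x)\ge\sigma(p_2-2/\ell)-\sigma(p_1+2/\ell)\ge c\,\ell^{\alpha-1}(i_2-i_1).$$
There are therefore at least $c\ell^{\alpha/2}$ distinct sites $x$. Selecting separated ones loses a factor at most $(4(\ell')^6+1)^d=o(\ell^{\alpha/4})$, which leaves enough of them.

It remains to classify these sites. For $|w|\le(\ell')^6+1$, the last term in (10) is at most $1$ in modulus. For $j>k$, condition (9) at the smaller scales is inherited from $z$. So if $|p|\le\ell'$, then $x$ is a $(k,\ell')$-valley.

If $|p|>\ell'$, take $w\in\mathbb Z^{k-1}$ with $|w|\le(\ell'')^6$. Condition (8) follows from (10), because $w_k=0$. Suppose also that $h(x+w)\le h(x)+(\ell'')^6$, and put $b=1+(\ell'')^6$. Then (10) gives $h(x+w\pm e_k)-h(x+w)\ge\pm p-b$. By (4),
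$$\Lambda_kh(x+w)\ge-Cb|p|^{\alpha-1}\ge-C(\ell'')^{6-K(1-\alpha)}\ge-2.$$
This is (9) for $j=k$, and it is here that the weakening is essential. ∎

To bound the probability of this hierarchy, define scales by
$$\ell_d^\theta=(\ln M)^2,\qquad\ell_{k-1}^\theta=7(d+1)\ln\ell_k.$$
Then $\ell_0^\theta$ is of order $\ln_{d+1}M$. We can thus choose $f=f_+=C\sqrt{\ln_{d+1}M}$ so that $F$ reaches $f_+-2d$ on a given cell with probability at most $\exp(-\ell_0^\theta)$.

We mark cells by a rule that refers only to the disorder. If $k=0$ or $\ell\le\ell_*$, a cell is *$(k,\ell)$-marked* when $F$ reaches $f_+-2d$ on it. Otherwise it is $(k,\ell)$-marked when one finds, within distance $\ell^5$, either

- a cell on which $F$ exceeds $\ell^{\alpha/2}$, or
- $\lceil\ell^\theta\rceil$ cells whose sites are at mutual distances greater than $2(\ell')^6$, each $(k,\ell')$-marked or $(k-1,\min(\ell'',\ell_{k-1}))$-marked.

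By Lemma 3 and induction, the cell of a $(k,\ell)$-valley is $(k,\ell)$-marked. The mark depends only on sites within distance $\ell^6$. All scales used are $L^{o(1)}$, so these neighborhoods do not wrap around the sample.

**Lemma 4.** *For $1\le\ell\le\ell_k$, a cell is $(k,\ell)$-marked with probability at most $\exp(-\ell^\theta)$.*

*Proof.* For $k=0$ or $\ell\le\ell_*$, this follows from the choice of $f_+$, since $\ell_0\ge\ell_*$. Otherwise, by induction, a given cell carries one of the two lower marks with probability at most
$$e^{-(\ell')^\theta}+\max\big(e^{-(\ell'')^\theta},\,\ell_k^{-7(d+1)}\big)\le2\ell^{-7(d+1)}.$$
There are at most $\ell^{6(d+1)}$ cells to choose from, and the marks of separated cells are independent. The total probability is at most
$$C\ell^{6(d+1)}e^{-c\ell^\alpha}+\big(2\ell^{-(d+1)}\big)^{\ell^\theta}\le e^{-\ell^\theta}.\qquad∎$$

The minimum of a barrier at $f_+$ would lie in a $(d,\ell_d)$-marked cell. Such a cell exists with probability at most $L^dMe^{-(\ln M)^2}$. This completes (a).

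We next bound the elongations. Lemmas 1 and 2 control the critical manifold at distances larger than $R$. At shorter distances we need a Harnack inequality with a polynomial constant.

**Lemma 5.** *Let $R\ge2$. If $v\ge0$ and $\Lambda v\le R$ for $|x|\le CR$, then $v(x)\le R^C(v(y)+1)$ for all $|x|,|y|\le R$.*

*Proof.* The function $\psi(n)=\sum_{i=1}^{|n|}(i-\frac12)^{1/\alpha}$ has one-dimensional elastic force exactly $1$. Put
$$s(z)=1+\sum_j\psi(z_j-x_j),\qquad\chi=s^{-b},\qquad D=bs^{-b-1},$$
with $b\ge1$. The tangent inequality for the convex function $s^{-b}$, applied to each bond, gives $\Lambda_j\chi\ge-D^\alpha$.

For $z\ne x$, one bond does better. Let $n=|z-x|$, and step toward $x$ along a coordinate that attains $n$. This lowers $s$ by $\delta=(n-\frac12)^{1/\alpha}$, and $s\le C_0n\delta$ with $C_0$ independent of $b$. By the midpoint inequality, $\chi$ rises by at least
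$$\delta b\,(s-\delta/2)^{-b-1}\ge\delta D\,e^{b/(2C_0n)}.$$
The stress of this bond thus exceeds its tangent bound by at least $D^\alpha\alpha b/(4C_0)$. For a large constant $b$, we obtain $\Lambda\chi\ge D^\alpha$ at every $z\ne x$.

Let $S=2+2d\psi(2R)$, so that $s(y)\le S/2$. The set $U=\{s\le S\}$ has radius $O(R)$. The function $g=v(x)(\chi-S^{-b})$ lies below $v$ at $x$ and on the outer boundary of $U$.

If $v(x)\le R^{1/\alpha}S^{b+1}$, we are done. Otherwise $\Lambda g>R\ge\Lambda v$ on $U\setminus\{x\}$, so $g-v$ cannot have a positive maximum there. Then $v(y)\ge g(y)\ge v(x)S^{-b}$. Since $S\le R^C$, the lemma follows. ∎

Apply Lemma 2(ii) with $f=f_+$ and $m=R=\lceil\exp_d(C\ln_{d+1}M)\rceil$. With overwhelming probability, for every choice of origin and every level, all faces of the sample of radius greater than $R$ are good. We may also assume that $f_c\le f_+$ and $F^*\le\ln M$.

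Fix an origin, and let $t=\lceil\max_{|x|\le R}h^c\rceil$. Put $u=t$ for $|x|\le R$, and use the good faces at level $t$ elsewhere. Then $u$ obeys (6). The function $H+u$ lies above $h^c$ for $|x|\le R$ and satisfies (3) at all other sites. By Lemma 1, $h^c\le H+u$ everywhere.

In particular, $v=t+R^C-h^c$ is nonnegative for $|x|\le CR$. It satisfies $\Lambda v=f_c-F\le R$, and it is at most $R^C+1$ at some site with $|x|\le R$. Lemma 5 now bounds the elongations at the origin by a power of $R$. The origin was arbitrary, so the bound on $\max|\Delta|$ in (b) follows.

On the exceptional event, Lemma 1 and (5) still give $|\Lambda h^c|\le2F^*$ and $\max|\Delta|^\alpha\le2dL^{d+1}F^*$. By the Cauchy–Schwarz inequality, this event contributes negligibly to $W^2$. Thus $W\le L^{1+o(1)}$, and (b) is proved.

For (c), fix $0<\varepsilon<1/2$ and call a configuration *flat* if $\max h-\min h\le L^{1-2\varepsilon}$. If $h^c$ is not flat, some site deviates from the mean height by at least $L^{1-2\varepsilon}/2$. By (b), half of this deviation persists over a distance $L^{1-2\varepsilon-o(1)}$. So whenever $h^c$ is flat with probability less than $3/4$,
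$$W^2\ge L^{2-(2d+4)\varepsilon-o(1)}.\tag{11}$$

Let $n$ be the power of two in $[L^{1-\varepsilon},2L^{1-\varepsilon})$. Put $r=n/4$, $w=L^{1-2\varepsilon}+1$ and $\delta=4w/r=O(L^{-\varepsilon})$. The sample contains $(L/n)^d$ disjoint cubes of radius $r$.

Consider first $M=L$, and let $\mu(L)$ be the largest median of $f_c$. Suppose that, for all large $L$, $h^c$ is flat with probability at least $3/4$. We show that $\mu$ would then be bounded.

Let $P$ be the probability that a cube of radius $r$ carries a function with values in $[0,w]$ that satisfies (3) at force $\mu(L)$ in its interior. With probability at least $1/4$, the sample has a flat barrier at that force. Summing over its height gives
$$LP^{(L/n)^d}\ge\tfrac14,$$
so that $P\to1$.

Now pass to a sample of size and period $n$. Since $w<n-1$, the probability $P$ is unchanged. For any center $y$, the sheared disorder $F(x,h+\delta|x-y|)$ has the same law as $F$. By (4), adding $\delta|x-y|$ to a configuration changes its elastic force by at most $4d\delta^\alpha$. Hence, with probability at least $P$, the cube $|x-y|\le r$ carries a function $g_y$ with
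$$0\le g_y(x)-\delta|x-y|\le w$$
that satisfies (3) in the interior at force $\mu(L)-4d\delta^\alpha$.

Let $y$ range over the $4^d$ points of a grid of spacing $r$. All the $g_y$ exist with probability at least $1-4^d(1-P)>1/2$. At each site, the function of the nearest center is at most $3w$, whereas every $g_y$ is at least $4w$ on the boundary of its cube. The pointwise minimum of the $g_y$ is therefore always attained in the interior of a cube, and it is a barrier. It follows that
$$\mu(L)\le\mu(n)+CL^{-\alpha\varepsilon}.$$
Since $n\le L/2$, iteration bounds $\mu(L)$ uniformly. This contradicts (a). Thus (11) holds for infinitely many $L$, for every $\varepsilon$, which proves the first part of (c).

In a long sample, (a) shows that with overwhelming probability $f_c$ exceeds the force $f_+$ defined with $L$ in place of $M$. For that force and $\ell=(\ln L)^{2/\theta}$, Lemma 4 bounds the probability of a $(d,\ell)$-mark by $e^{-(\ln L)^2}$.

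Let $h$ be a barrier at that force with values in $[t,t+w]$, and let $y$ be the center of one of the disjoint cubes. A minimizer of $h(x)+\delta|x-y|$ lies within distance $r/4$ of $y$. It is a $(d,\ell)$-valley, because $\delta\ell^6\le1$. So every cube contains a marked cell in this height range, within distance $r/4$ of its center.

For fixed $t$, these events are independent and each has probability at most $1/2$. A flat barrier thus exists with probability at most $M2^{-(L/n)^d}\to0$. Hence (11) holds for all large $L$, and the theorem is proved. ∎

We finally consider stiffening in $d=1$, where the harmonic string is found to be super-rough. Rosso and Krauth [14] observed numerically that anharmonic terms remove this behavior. The following statement confirms it as long as the threshold stays away from zero.

**Proposition.** *Let $d=1$, $\gamma>2$, $M=L$ and $f_0>0$. With overwhelming probability, every stationary solution of (1) with $f\ge f_0$ has $\max|\Delta|\le(\ln L)^C$.*

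*Proof.* Put $n=\lceil(\ln L)^2\rceil$. With overwhelming probability, $|F|,|\partial_hF|\le n$, and
$$\frac1n\sum_{i=1}^nF(x+i,t+pi)\le\frac{f_0}2\qquad\text{for all }x,t,p.$$
Indeed, each such average exceeds $f_0/4$ with probability at most $e^{-cf_0^2n}$, and it suffices to check a grid of mesh $1/L$ in $(t,p)\in[0,L]^2$.

The stresses $S_x=\sigma(h(x+1)-h(x))$ obey $S_x-S_{x-1}=F-f$. Since $f=\langle F\rangle$, these increments are at most $2n$ in modulus. Let $S=\max|S_x|$, and assume by reflection that $S_x=S$. Then $S_x-S_{x-n}\ge0$, so $F$ has mean at least $f_0$ on the $n$ sites ending at $x$.

If $S\ge4n^2$, the string stays within $Cn^3S^{1/\alpha-1}$ of a straight line on these sites. Hence $f_0/2\le Cn^4S^{1/\alpha-1}$. As $\alpha>1$, this bounds $S$ by a power of $n$. ∎

| $d$ | $\zeta$, $1<\gamma<2$ | order of $f_c$, $1<\gamma<2$ | $\zeta$, $\gamma=2$ [2,3] | $\zeta$, $\gamma=4$ [1] |
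|---|---|---|---|---|
| 1 | 1 | $\sqrt{\ln_2L}$ | 5/4 | 0.635(5) |
| 2 | 1 | $\sqrt{\ln_3L}$ | 0.752(1) | 0.45(1) |
| 3 | 1 | $\sqrt{\ln_4L}$ | 0.357(1) | 0.25(2) |
| $\ge4$ | 1 | $\sqrt{\ln_{d+1}L}$ | 0 | – |

*Table I. The subharmonic entries are proved here for $M=L$, with $\zeta$ understood as in part (c) of the theorem. The last two columns are earlier, nonrigorous values.*

In conclusion, any weakening of the harmonic power leads to the roughness exponent $\zeta=1$, independently of $\gamma$, of the dimension and of the disorder strength. The break-up of the surface seen in Ref. [1] is confirmed, while an asymptotic exponent larger than one is excluded. The larger apparent exponent presumably reflects the slow divergence of the local slope.

Two questions remain for $\gamma<2$. For $M=L$ we have not shown that $\ln W/\ln L$ converges, and our bounds do not fix the slowly varying factor $W/L$. The exact exponents for $\gamma\ge2$ are outside the reach of this method, which relies on steep regions being soft.
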